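\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PM}{\mathcal{P}\!\mathcal{M}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short construction of large global solutions\\
of the parabolic-parabolic Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biler, Boritchev and Brandolese proved that the parabolic-parabolic Keller--Segel system in $\R^d$, $d\ge2$, has global solutions for pseudomeasure data whose admissible size depends explicitly on the relaxation time $\tau$. We deduce their theorem, uniqueness included, from one elementary estimate for a prescribed drift. The proof is self-contained and is the same in all dimensions. It also removes the logarithmic correction that they needed for $d=2$ and small $\tau$. As a complement, a change of norm raises the admissible size of the initial density for large $\tau$ from $\tau/(\ln\tau)^3$ to $\tau/\ln\tau$.
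\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}
\left\{
\begin{aligned}
&u_t=\Delta u-\nabla\cdot(u\nabla\varphi),\\
&\tau\varphi_t=\Delta\varphi+u,\\
&u(0)=u_0,\quad \varphi(0)=\varphi_0,
\end{aligned}
\right.
\qquad x\in\R^d,\ t>0.
\tag{PP}
\end{equation}
In this model of chemotaxis, cells of density $u$ diffuse and climb the gradient of a chemical $\varphi$ which they produce. The parameter $\tau>0$ measures how slowly the chemical responds to the cells.

Data that are small in a scale-invariant norm give global solutions; see \cite{Rac,BB,Lem}, where the limit $\tau\to0$ is also studied. A slow response allows for large data. In the plane, this was shown for self-similar solutions in \cite{BCD}, and for the Cauchy problem in \cite{BGK,CEM}. Biler, Boritchev and Brandolese \cite{BBB} then treated every dimension $d\ge2$, working in the pseudomeasure spaces $\PM^a$ that had been applied to the case $\tau=0$ in \cite{BCGK}. Their theorem admits densities $u_0$ of size $\tau/(\ln\tau)^3$ when $\tau$ is large. When $\tau$ is small it admits gradients $\nabla\varphi_0$ of size $\tau^{-1/2}$, with a logarithmic loss if $d=2$.

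\subsection*{Overview of the results}

Our aim is a short proof of that theorem, \cite[Theorem 2.1]{BBB}. It is restated below as Theorem~\ref{th:main}, without the loss in dimension two.

The proof in \cite{BBB} solves an equation $u=\e^{t\Delta}u_0+Lu+B(u,u)$, where $L$ carries the datum $\varphi_0$, and it rests on three separate computations. The triple integral defining $B$ is estimated under a system of constraints on several exponents, with constants read from the Gamma function formula for the composition of Riesz kernels. The operator $L$ is estimated by a decomposition of frequency space into six regions. This does not cover $d=2$ and small $\tau$, so $L$ is estimated a second time, by an optimization which produces the logarithm.

We keep the spaces and the contraction principle, and replace the three computations by Lemma~\ref{lem:drift}. Both $Lu$ and $B(u,v)$ describe the transport of $u$ by a vector field $V$, and both fields satisfy a bound
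\[
|\widehat V(\eta,t)|\le|\eta|^{1-d}\,h(\sqrt t\,|\eta|)
\]
with a nonincreasing profile $h$. The factor $|\eta|^{1-d}$ cancels the Jacobian of polar coordinates, so the primitive of $h$ controls the mass of $\widehat V$ in balls, and these masses control the transport term. It then remains to integrate $h$, which is a constant for $\tau\ge1$, and a power or a Gaussian for $\tau\le1$. In particular, the factor $\sqrt\tau$ in the theorem is just the size of $\int_0^\infty\e^{-r^2/\tau}\dd r$. The logarithm in \cite{BBB} comes from bounding this Gaussian by a power before integrating it.

Estimating $\nabla\varphi$ first is customary in Lebesgue norms; see \cite{BGK} and the Besov space results of \cite[Section 3]{BBB}, which we do not revisit. What we add is a way of measuring the drift that suits both of its parts, for all $\tau$ and $d$.

\subsection*{Further developments}

Section~\ref{sec:Z} is not needed for Theorem~\ref{th:main}. There we integrate in time before taking the supremum in frequency, and obtain global solutions for $\tau\ge\e^3$ under conditions of the form
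\[
\|u_0\|_{\PM^{d-2}}<c_d\,\frac{\tau}{\ln\tau},
\qquad
\|\nabla\varphi_0\|_{\PM^{d-1}}<\frac{c_d}{\ln\tau}.
\]
This order of norms is due to Chemin and Lerner \cite{CL}; see \cite{ALN} for a pseudomeasure version in the Navier--Stokes setting. The closest argument for (PP) that we know is that of Lemari\'e-Rieusset \cite{Lem26}, who bounds the drift uniformly in time by a norm of $u$ that is integrated in time. After rescaling, his result covers $d=3$, $\varphi_0=0$ and $u_0$ of size $c\tau$ in the Lorentz space $L^{3/2,1}$. That space excludes the homogeneous datum $|x|^{-2}$, which is allowed here.

\subsection*{Notation}

We write $A\lesssim B$ if $A\le cB$ with $c$ depending on $d$ alone. The Fourier transform acts on the space variable and is normalized by $\widehat f(\xi)=\int\e^{-i\xi\cdot x}f(x)\dd x$. No sign condition is imposed on the data.

\section{Study of (PP) in pseudomeasure norms}

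For $0\le a<d$, the space $\PM^a$ consists of the tempered distributions $f$ whose Fourier transform is a function with
\[
\|f\|_{\PM^a}=\esssup_{\xi}|\xi|^a|\widehat f(\xi)|<\infty.
\]
For $d-2\le a<d$ we always write
\[
a=d-2+2\theta,\qquad 0\le\theta<1.
\]
As in \cite{BBB}, $\Y_a$ is the Banach space of time-dependent distributions with $\widehat u$ measurable and
\[
\|u\|_{\Y_a}=\esssup_{\xi,\;t>0}\,t^{\theta}|\xi|^a|\widehat u(\xi,t)|
=\esssup_{\xi,\;t>0}\,(t|\xi|^2)^{\theta}|\xi|^{d-2}|\widehat u(\xi,t)|<\infty,
\]
and $\X=\Y_{d-2}=L^\infty(0,\infty;\PM^{d-2})$.

Duhamel's formula for the second equation of (PP) reads $\nabla\varphi=V_0+Gu$, where
\[
\widehat{V_0}(\eta,t)=\e^{-t|\eta|^2/\tau}\,\widehat{\nabla\varphi_0}(\eta),
\qquad
\widehat{Gv}(\eta,t)=\frac{i\eta}{\tau}\int_0^t\e^{-(t-s)|\eta|^2/\tau}\,\widehat v(\eta,s)\dd s.
\]
For a vector field $V$, define the transport term $T(u,V)$ by
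\[
\widehat{T(u,V)}(\xi,t)=-\frac{i}{(2\pi)^d}\int_0^t\e^{-(t-s)|\xi|^2}
\int_{\R^d}\widehat u(\xi-\eta,s)\;\xi\cdot\widehat V(\eta,s)\dd\eta\dd s.
\]
A \emph{global mild solution} of (PP) is a solution of
\begin{equation}
\label{eq:mild}
u=F(u):=\e^{t\Delta}u_0+T(u,V_0)+T(u,Gu),
\end{equation}
the Fourier transforms of the two sides being equal for every $t\ge0$ and almost every $\xi$. This is the definition of \cite{BBB}, with $Lu=T(u,V_0)$ and $B(u,v)=T(u,Gv)$. Our estimates will show that all the integrals converge absolutely.

\begin{theorem}
\label{th:main}
For each $d\ge2$ there are $\kappa_d,\tilde\kappa_d>0$ with the following property. Let $m$, $n$ and $a$ be given by either line of
\begin{equation}
\label{eq:par}
\begin{array}{llll}
m=1, & n=\tau^{-1/2},\quad & a=d-\frac43, & \quad(0<\tau\le1),\\[4pt]
m=b^3\tau^{1-b},\quad & n=b^2, & a=d-\frac23b, & \quad(\tau\ge1,\ 0<b\le1).
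\end{array}
\end{equation}
Suppose that $u_0,\varphi_0\in\mathscr{S}'(\R^d)$ satisfy
\begin{equation}
\label{eq:small}
\|u_0\|_{\PM^{d-2}}<\kappa_d\,m,
\qquad
\|\nabla\varphi_0\|_{\PM^{d-1}}<\tilde\kappa_d\,n.
\end{equation}
Then:
\begin{itemize}
\item[(i)] {\rm(PP)} has a global mild solution $u\in\X$.
\item[(ii)] This solution lies in the ball $\{v\in\Y_a\colon\|v\|_{\Y_a}<R\}$, where $R=4\kappa_d\,m$, and the ball contains no other mild solution.
\end{itemize}
\end{theorem}

\begin{remark}
For $d=2$ and $\tau\le1$, \cite{BBB} assumes \eqref{eq:small} with the smaller value $n=\tau^{-1/2}/|\ln(\tau/\e)|$. In all other cases the hypotheses are the same as ours. For $\tau\ge\e^3$, the choice $b=3/\ln\tau$ gives $m=27\tau/(\e\ln\tau)^3$. When $\tau\ge1$, our proof applies unchanged to every $a$ with $\max\{\frac43,d-2b\}\le a\le d-\frac23b$, which includes the exponents proposed for that regime in \cite[Remark 2.2]{BBB}.
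\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\Phi=\|\nabla\varphi_0\|_{\PM^{d-1}}$. We shall find $C=C(d)$ such that, for both $E=\Y_a$ and $E=\X$,
\begin{equation}
\label{eq:goal}
\|T(u,V_0)\|_E\le\frac{C\Phi}{n}\,\|u\|_{\Y_a},
\qquad
\|T(u,Gv)\|_E\le\frac Cm\,\|u\|_{\Y_a}\|v\|_{\Y_a}.
\end{equation}

Let us check that this suffices. Take $\kappa_d=1/(16C)$ and $\tilde\kappa_d=1/(4C)$, so that $C\Phi/n<\frac14$ and $CR/m=\frac14$. Since $x^\theta\e^{-x}\le1$ for $x>0$, we have $\|\e^{t\Delta}u_0\|_E\le\|u_0\|_{\PM^{d-2}}<R/4$. Hence, for $u,v$ in the closed ball of radius $R$ of $\Y_a$,
\[
\|F(u)\|_E\le\tfrac34R,
\qquad
\|F(u)-F(v)\|_{\Y_a}\le\Bigl(\frac{C\Phi}n+\frac{2CR}m\Bigr)\|u-v\|_{\Y_a}\le\tfrac34\|u-v\|_{\Y_a}.
\]
So $F$ has exactly one fixed point $u$ in that ball, and the first bound places it in the open ball and in $\X$. Changing $\widehat u$ on a null set does not affect $F(u)$, so the representative $F(u)$ satisfies \eqref{eq:mild} for every $t\ge0$.

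The proof of \eqref{eq:goal} uses two lemmas. The first is a form of \cite[Lemma 3.2]{Rac} and \cite[Lemma 2.7]{BBB}, which we obtain at once from Chebyshev's integral inequality.

\begin{lemma}
\label{lem:time}
If $\lambda,t>0$ and $0\le\nu\le\mu<1$, then
\[
\int_0^t\lambda\e^{-\lambda(t-s)}(\lambda s)^{-\mu}\dd s\le\frac{(\lambda t)^{-\nu}}{1-\mu}.
\]
\end{lemma}

\begin{proof}
The factor $\lambda\e^{-\lambda(t-s)}$ is increasing in $s$ and $(\lambda s)^{-\mu}$ is nonincreasing, so the mean of their product over $(0,t)$ is at most the product of their means. The integral is therefore at most $(1-\e^{-\lambda t})(\lambda t)^{-\mu}/(1-\mu)$. Finally, $1-\e^{-x}\le\min\{1,x\}\le x^{\mu-\nu}$.
\end{proof}

\begin{lemma}
\label{lem:drift}
Let $0\le\beta\le\frac12$, $\theta+\beta<1$ and $a+2\beta>1$. Suppose that, for some nonincreasing function $h\ge0$,
\[
|\widehat V(\eta,t)|\le|\eta|^{1-d}\,h(\sqrt t\,|\eta|),
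\qquad
\int_0^rh(\rho)\dd\rho\le Kr^{1-2\beta}\quad\text{for all }r>0.
\]
Then, for $E=\Y_a$ and $E=\X$,
\[
\|T(u,V)\|_E\lesssim\frac{\Lambda K}{1-\theta-\beta}\,\|u\|_{\Y_a},
\qquad\text{where}\quad
\Lambda=\frac1{d-a}+\frac1{a+2\beta-1}.
\]
\end{lemma}

\begin{proof}
Fix $\xi\ne0$ and $s>0$, and let $N(r)$ be the integral of $|\widehat V(\eta,s)|$ over the ball $|\eta-\xi|<r$. If $r\le|\xi|/2$, then $|\eta|\ge|\xi|/2$ on this ball. As $h(\rho)\le K\rho^{-2\beta}$ by monotonicity, we get
\[
N(r)\lesssim Ks^{-\beta}|\xi|^{1-d-2\beta}\,r^d.
\]
If $r\ge|\xi|/2$, then $|\eta|<3r$ on the ball, and polar coordinates give
\[
N(r)\lesssim\int_0^{3r}h(\sqrt s\,\rho)\dd\rho\lesssim Ks^{-\beta}\,r^{1-2\beta}.
\]
Note that $0<a<d$. Inserting the two bounds in the layer-cake formula, we find
\begin{equation}
\label{eq:conv}
\int_{\R^d}\frac{|\widehat V(\eta,s)|}{|\xi-\eta|^{a}}\dd\eta
=a\int_0^\infty\frac{N(r)}{r^{a+1}}\dd r
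\lesssim\Lambda K\,s^{-\beta}|\xi|^{1-a-2\beta}.
\end{equation}
Since $|\widehat u(\xi-\eta,s)|\le\|u\|_{\Y_a}s^{-\theta}|\xi-\eta|^{-a}$ and $a=d-2+2\theta$, it follows that
\[
|\widehat{T(u,V)}(\xi,t)|\lesssim\Lambda K\|u\|_{\Y_a}\,|\xi|^{2-d}
\int_0^t|\xi|^2\e^{-(t-s)|\xi|^2}(s|\xi|^2)^{-\theta-\beta}\dd s.
\]
Apply Lemma~\ref{lem:time} with $\lambda=|\xi|^2$ and $\mu=\theta+\beta$. The choice $\nu=\theta$ gives the bound in $\Y_a$, and $\nu=0$ gives the bound in $\X$.
\end{proof}

It remains to read off the profiles of the two drifts. By definition,
\begin{equation}
\label{eq:V0}
|\widehat{V_0}(\eta,t)|\le|\eta|^{1-d}\,\Phi\,\e^{-t|\eta|^2/\tau}.
\end{equation}
Lemma~\ref{lem:time} with $\lambda=|\eta|^2/\tau$ gives, for any $0\le\beta\le\theta$,
\begin{equation}
\label{eq:G}
\begin{split}
|\widehat{Gv}(\eta,t)|
&\le|\eta|^{1-d}\,\|v\|_{\Y_a}\int_0^t\lambda\e^{-\lambda(t-s)}(\tau\lambda s)^{-\theta}\dd s\\
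&\le|\eta|^{1-d}\,\|v\|_{\Y_a}\,\frac{\tau^{\beta-\theta}}{1-\theta}\,(t|\eta|^2)^{-\beta}.
\end{split}
\end{equation}

\medskip\noindent\textbf{The case $\tau\ge1$.}
Here $b/3\le1-\theta\le b$ and $a\ge\frac43$. We take $\beta=0$, so that $\Lambda/(1-\theta)\lesssim b^{-2}$. By \eqref{eq:V0} and \eqref{eq:G}, Lemma~\ref{lem:drift} applies with the constant profiles
\[
h=K=\Phi\quad\text{for }V_0,
\qquad
h=K=3b^{-1}\tau^{b-1}\|v\|_{\Y_a}\quad\text{for }Gv.
\]
This gives \eqref{eq:goal} with $n=b^2$ and $m=b^3\tau^{1-b}$.

\medskip\noindent\textbf{The case $0<\tau\le1$.}
Here $\theta=\frac13$ and $a\ge\frac23$. By \eqref{eq:V0} and \eqref{eq:G}, we may take
\[
\begin{array}{llll}
\beta=\frac12,\quad & h(r)=\Phi\,\e^{-r^2/\tau}, & K=\sqrt\tau\,\Phi & \quad\text{for }V_0,\\[4pt]
\beta=\frac13, & h(r)=\frac32\|v\|_{\Y_a}\,r^{-2/3},\quad & K=\frac92\|v\|_{\Y_a} & \quad\text{for }Gv.
\end{array}
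\]
In both lines $1-\theta-\beta\ge\frac16$, $a+2\beta-1\ge\frac13$ and $\Lambda\le4$. Lemma~\ref{lem:drift} gives \eqref{eq:goal} with $n=\tau^{-1/2}$ and $m=1$, and the theorem is proved.
\end{proof}

\section{Study of (PP) in time-integrated norms}
\label{sec:Z}

Of the three powers of $b$ in $m=b^3\tau^{1-b}$, one comes from \eqref{eq:conv}. The other two come from integrating $s^{-\theta}$ near $s=0$, and they disappear if the weighted supremum in time is replaced by the Lebesgue norm with the same scaling. Let
\[
0<b\le\tfrac13,\qquad p=\frac1{1-b},\qquad a=d-2b,
\]
and let $\Z_b$ be the Banach space defined by the norm
\[
\|u\|_{\Z_b}=\esssup_{\xi}\,|\xi|^{a}\,\|\widehat u(\xi,\cdot)\|_{L^p(0,\infty)}.
\]

\begin{lemma}
\label{lem:Z}
For $d\ge2$ and $\tau>0$,
\begin{equation}
\label{eq:Z1}
\|\e^{t\Delta}u_0\|_{\Z_b}\le\|u_0\|_{\PM^{d-2}},
\qquad
|\widehat{Gv}(\eta,t)|\le\tau^{b-1}\|v\|_{\Z_b}\,|\eta|^{1-d}.
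\end{equation}
If $|\widehat V(\eta,t)|\le K|\eta|^{1-d}$, then, for $E=\Z_b$ and $E=\X$,
\begin{equation}
\label{eq:Z2}
\|T(u,V)\|_E\lesssim b^{-1}K\|u\|_{\Z_b}.
\end{equation}
\end{lemma}

\begin{proof}
For $1\le q<\infty$, the norm of $t\mapsto\e^{-\lambda t}$ in $L^q(0,\infty)$ is at most $\lambda^{-1/q}$. With $q=p$ this gives the first bound in \eqref{eq:Z1}. With the conjugate exponent $q=1/b$, H\"older's inequality gives
\[
|\widehat{Gv}(\eta,t)|\le\frac{|\eta|}{\tau}\Bigl(\frac{\tau}{|\eta|^2}\Bigr)^{b}|\eta|^{-a}\|v\|_{\Z_b},
\]
which is the second.

Next, let $f(\xi,s)=\int|\widehat u(\xi-\eta,s)|\,|\eta|^{1-d}\dd\eta$. We use Minkowski's inequality and then \eqref{eq:conv} with $h=1$ and $\beta=0$. Since $a\ge\frac43$, this yields
\[
\|f(\xi,\cdot)\|_{L^p}\le\|u\|_{\Z_b}\int_{\R^d}\frac{|\eta|^{1-d}}{|\xi-\eta|^{a}}\dd\eta
\lesssim b^{-1}\|u\|_{\Z_b}\,|\xi|^{1-a}.
\]
Now $|\widehat{T(u,V)}(\xi,t)|\le K|\xi|\int_0^t\e^{-(t-s)|\xi|^2}f(\xi,s)\dd s$. By Young's inequality, the $L^p$ norm in $t$ of the right-hand side is at most $K|\xi|^{-1}\|f(\xi,\cdot)\|_{L^p}$. By H\"older's inequality, its supremum is at most $K|\xi|^{1-2b}\|f(\xi,\cdot)\|_{L^p}$. These give the two cases of \eqref{eq:Z2}.
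\end{proof}

\begin{theorem}
\label{th:Z}
For each $d\ge2$ there are $\kappa_d',\tilde\kappa_d'>0$ such that, whenever $\tau>0$, $0<b\le\frac13$ and
\[
\|u_0\|_{\PM^{d-2}}<\kappa_d'\,b\,\tau^{1-b},
\qquad
\|\nabla\varphi_0\|_{\PM^{d-1}}<\tilde\kappa_d'\,b,
\]
{\rm(PP)} has exactly one global mild solution with $\|u\|_{\Z_b}<4\kappa_d'\,b\,\tau^{1-b}$. This solution belongs to $\X$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:Z} and \eqref{eq:V0} give \eqref{eq:goal} with $\Z_b$ in place of $\Y_a$, $m=b\,\tau^{1-b}$ and $n=b$. In view of the first bound in \eqref{eq:Z1}, the contraction argument following \eqref{eq:goal} applies in $\Z_b$.
\end{proof}

\begin{remark}
For $\tau\ge\e^3$ and $b=1/\ln\tau$, the condition on the density becomes
\[
\|u_0\|_{\PM^{d-2}}<\kappa_d'\,\frac{\tau}{\e\ln\tau}.
\]
This is the order reached by ODE methods in \cite{BCD} for positive self-similar solutions in the plane. It is shown there that, for $\tau>1$, their largest mass lies between $4\pi(\tau-1)/(\e\ln\tau)$ and $8\pi(\tau+1)$. We do not determine whether the remaining logarithm is necessary.
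\end{remark}

\begin{thebibliography}{99}

\bibitem{ALN}
D.~M. Ambrose, M.~C. Lopes Filho, H.~J. Nussenzveig Lopes,
\emph{Improved regularity and analyticity of Cannone--Karch solutions of the three-dimensional Navier--Stokes equations on the torus},
arXiv preprint (2024).

\bibitem{BBB}
P. Biler, A. Boritchev, L. Brandolese,
\emph{Large global solutions of the parabolic-parabolic Keller--Segel system in higher dimensions},
J. Differential Equations \textbf{344} (2023), 891--914. Statement numbers refer to arXiv:2203.09130.

\bibitem{BB}
P. Biler, L. Brandolese,
\emph{On the parabolic-elliptic limit of the doubly parabolic Keller--Segel system modelling chemotaxis},
Studia Math. \textbf{193} (2009), 241--261.

\bibitem{BCGK}
P. Biler, M. Cannone, I. Guerra, G. Karch,
\emph{Global regular and singular solutions for a model of gravitating particles},
Math. Ann. \textbf{330} (2004), 693--708.

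\bibitem{BCD}
P. Biler, L. Corrias, J. Dolbeault,
\emph{Large mass self-similar solutions of the parabolic-parabolic Keller--Segel model of chemotaxis},
J. Math. Biol. \textbf{63} (2011), 1--32.

\bibitem{BGK}
P. Biler, I. Guerra, G. Karch,
\emph{Large global-in-time solutions of the parabolic-parabolic Keller--Segel system on the plane},
Commun. Pure Appl. Anal. \textbf{14} (2015), 2117--2126.

\bibitem{CL}
J.-Y. Chemin, N. Lerner,
\emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes},
J. Differential Equations \textbf{121} (1995), 314--328.

\bibitem{CEM}
L. Corrias, M. Escobedo, J. Matos,
\emph{Existence, uniqueness and asymptotic behavior of the solutions to the fully parabolic Keller--Segel system in the plane},
J. Differential Equations \textbf{257} (2014), 1840--1878.

\bibitem{Lem}
P.~G. Lemari\'e-Rieusset,
\emph{Small data in an optimal Banach space for the parabolic-parabolic and parabolic-elliptic Keller--Segel equations in the whole space},
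Adv. Differential Equations \textbf{18} (2013), 1189--1208.

\bibitem{Lem26}
P.~G. Lemari\'e-Rieusset,
\emph{A short note on maximal regularity for the heat kernel in Besov spaces and a degenerate 3D Keller--Segel system},
arXiv:2607.01847 (2026).

\bibitem{Rac}
A. Raczy\'nski,
\emph{Stability property of the two-dimensional Keller--Segel model},
Asymptot. Anal. \textbf{61} (2009), 35--59.

\end{thebibliography}

\end{document}
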